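# Short proofs of the higher topological complexity theorems for manifolds with abelian fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Cadavid-Aguilar, Cohen, González, Hughes and Vandembroucq on $\mathrm{TC}_s$ of manifolds with abelian fundamental group. In the orientable case, the top obstruction vanishes because of a free circle action. In the non-orientable case, it is controlled by a class in a group of exponent two, so mod 2 cohomology detects it. No chain-level calculation is needed. The argument also decides when $\mathrm{TC}_s$ is maximal for fundamental group $\mathbb Z_2$, for all $s$ and all dimensions $n\ge3$. One clause of the original statements lacks a necessary hypothesis. We give counterexamples and prove its sharp form.

## 1. Results

Manifolds are closed, connected and of positive dimension. Throughout, $s\ge2$ and $p$ is a prime.

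The sectional category $\operatorname{secat}(e)$ of a fibration $e$ is the least $k$ such that the base is covered by $k+1$ open sets over which $e$ has sections. For the based path fibration over $M$ it is $\operatorname{cat}M$. For the fibration $e_s\colon M^{[0,1]}\to M^s$, which evaluates a path at $s$ equally spaced times, it is $\mathrm{TC}_s(M)$.

We use one arithmetic condition:

> $P_p(m,s)$: there are integers $b_1,\dots,b_{s-1}\ge0$ with sum $m$ such that $p\nmid\binom{m+b_i}{m}$ for every $i$.

**Theorem A.** *Let $M$ be an orientable $n$-manifold. Then $\mathrm{TC}_s(M)<sn$ in each of the following cases:*

1. *$\pi_1M=\mathbb Z^r$ and $(s-1)r<sn$;*
2. *$\pi_1M=\mathbb Z_q$;*
3. *$\pi_1M=\mathbb Z^r\times\mathbb Z_q$ and $r<n$.*

**Theorem B.** *Let $M$ be orientable of dimension $n=2m+1$, with $\pi_1M=\mathbb Z_p$ and $\operatorname{cat}M=n$. If $P_p(m,s)$ holds, then $\mathrm{TC}_s(M)=sn-1$. In particular, this equality holds:*

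1. *for all $s>m$ if $p\nmid m+1$ (for $p=2$, this says $n\equiv1 \bmod 4$);*
2. *for all $s\geq 2$ if $p\nmid\binom{2m}{m}$.*

**Theorem C.** *Let $M$ be a manifold of dimension $n\ge3$ with $\pi_1M=\mathbb Z_2$. Then*
$$\mathrm{TC}_s(M)=sn\iff \operatorname{cat}M=n\ \text{ and }\ P_2(n,s)\text{ holds}.$$
*If $n=2^r-2$, then $\mathrm{TC}_s(M)<sn$ for every $s\le n$. If moreover $\operatorname{cat}M=n$, then $\mathrm{TC}_n(M)=n^2-1$, and $\mathrm{TC}_s(M)=sn$ for $s>n$.*

Let $C_q\subset U(1)$ be the group of $q$-th roots of unity, and let $L_q^{2m+1}=S^{2m+1}/C_q$.

**Proposition D.** *Let $n=2m+1\ge3$. If $P_p(m,s)$ fails, then $\mathrm{TC}_s(L_p^n)\le sn-2$, although $\operatorname{cat}L_p^n=n$. If $p\mid m+1$, this happens for every $s$.*

### Previous results

The best previous results are Theorems 1–3 of [1], which extend work of Cohen and Vandembroucq [4] for $s=2$.

- Theorem 1 of [1] is Theorem A.
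- Theorem 2 of [1] asserts the conclusion of Theorem B for large $s$ in two cases: (1) $p=2$ and $n\equiv1\bmod4$; (2) $p$ and $n$ odd.
- Theorem 3 of [1] is the case $n=2^r-2$ of Theorem C for non-orientable $M$, with the strict inequality only for even $s$.

**Theorem 2(2), as printed in the introduction of [1], is false.** By Proposition D, $\mathrm{TC}_s(L_3^5)\le5s-2$ for all $s$. The version proved in the body of that paper, Corollary 4.9, has an additional hypothesis. After correcting a misprint ($s$ for $p$), that hypothesis is $p\nmid\binom{2m}{m}$, so the corollary is contained in Theorem B(2). Proposition D shows that Theorem B covers every triple $(p,n,s)$ for which the assertion is true.

The upper bounds in [1] are proved with explicit diagonal approximations and Pontryagin products on resolutions. The non-orientable case also requires an analysis of a multi-indexed cycle and of the relations in a twisted chain complex. The lower bounds use cohomology weights and computations of Davis [6] and Daundkar [5]. I know of no other proof. The subsequent paper [11] extends the cup-length calculations to other manifolds.

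### What is new

Two observations replace the chain calculations.

- In Theorem A, the relevant cycles are manifolds with a free circle action, and the classifying map factors through their orbit spaces (Section 3).
- In Theorem C, the relevant twisted homology group is killed by 2, so reduction mod 2 loses nothing (Lemma 2).

After this, one binomial identity gives all the exact values. The general criterion in Theorem C and the sharp range in Theorem B go beyond [1]. In particular, we handle odd $s$ for non-orientable manifolds, where the criterion of [1] does not apply [1, Remark 2.5]. No result of [1], [5] or [6] is assumed.

Besides textbook algebraic topology, we use two classical facts.

- **Schwarz [14].** A fibration $e$ over a paracompact base has $\operatorname{secat}(e)<k$ if and only if its $k$-fold fibrewise join has a section.
- **Milnor [13].** The $k$-fold join $F^{*k}$ of a non-empty space is $(k-2)$-connected, and $\widetilde H_{k-1}(F^{*k})\cong\widetilde H_0(F)^{\otimes k}$ naturally in $F$.

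Together they give the usual bound $\operatorname{secat}(e)\le N$ over an $N$-manifold.

## 2. The top obstruction

Let $M$ be a manifold with abelian fundamental group $\pi$. Let $e\colon E\to W$ be one of the following fibrations, and put $K=e_*\pi_1E$ and $G=\pi_1W/K$.

- **(cat)** The based path fibration over $W=M$. Here $K=0$ and $G=\pi$.
- **(TC)** The fibration $e_s$ over $W=M^s$. Here $K$ is the diagonal in $\pi^s$, and we identify $G$ with $\pi^{s-1}$ by
$$\chi(g_1,\dots,g_s)=(g_1-g_s,\dots,g_{s-1}-g_s).$$

Assume $N=\dim W\ge3$, and let $f\colon W\to BG$ induce the quotient map $\pi_1W\to G$.

Let $\mathbb Z^w$ be the orientation module of $W$. Its coinvariants $R=(\mathbb Z^w)_K$ form a $G$-module. If some element of $K$ reverses orientation, then $R=\mathbb Z/2$. Otherwise $R=\mathbb Z$, with $G$ acting through the orientation character. Let
$$\mu\in H_N(G;R)$$
be the image of the fundamental class $[W]\in H_N(W;\mathbb Z^w)$.

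The next lemma is standard obstruction theory; compare [14], [7], [4], [8] and [1, Proposition 2.3]. Using $R$ removes the need for any assumption on orientations.

**Lemma 1.**

(a) *If $f^*\colon H^k(G;\mathbb F_p)\to H^k(W;\mathbb F_p)$ is non-zero, then $\operatorname{secat}(e)\ge k$.*

(b) *If $\mu=0$, then $\operatorname{secat}(e)<N$.*

*Proof.* The map $e$ lifts to the $G$-covering $\widehat W=f^*EG$ of $W$. By the homotopy exact sequence, the lift induces a bijection $\pi_0F\to G$, where $F$ is the fibre of $e$.

(a) If $\operatorname{secat}(e)<k$, then $\widehat W$ is trivial over each of $k$ open sets covering $W$. A partition of unity gives a $G$-map $\widehat W\to G^{*k}$. So $f$ factors up to homotopy through the $(k-1)$-dimensional complex $G^{*k}/G$, and $f^*$ vanishes in degree $k$.

(b) The map $F^{*N}\to G^{*N}$ of $(N-2)$-connected spaces is an isomorphism on $\pi_{N-1}$, by Milnor's formula and the Hurewicz theorem. Write $A$ for the $G$-module $\pi_{N-1}(G^{*N})$. By naturality, the primary obstruction to a section of the $N$-fold join of $e$ is $f^*\theta$, where $\theta\in H^N(G;A)$ is the corresponding obstruction for $EG\to BG$. There are no higher obstructions, since $\dim W=N$.

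As $K$ acts trivially on $A$, Poincaré duality gives
$$H^N(W;A)\cong(\mathbb Z^w\otimes A)_{\pi_1W}=(R\otimes A)_G .$$
By naturality of cap products, this isomorphism sends $f^*\theta$ to $\mu\cap\theta=0$. So the join has a section, and Schwarz's theorem applies. ∎

**Lemma 2.** *Suppose that either*

(i) *$W$ is non-orientable and $p=2$, or*

(ii) *$W$ is orientable and $G\cong(\mathbb Z_p)^k$.*

*Then $\operatorname{secat}(e)=N$ if and only if $f^*\colon H^N(G;\mathbb F_p)\to H^N(W;\mathbb F_p)$ is non-zero.*

*Proof.* One direction is Lemma 1(a). For the other, suppose $f^*=0$ in degree $N$. In both cases $R/pR=\mathbb F_p$, and by duality over this field $\mu$ reduces to zero in $H_N(G;\mathbb F_p)$. By Lemma 1(b), it suffices to show that $\mu=0$.

If $R=\mathbb Z/2$, there is nothing more to prove. Otherwise the sequence $0\to R\xrightarrow{p}R\to\mathbb F_p\to0$ is exact, so $\mu\in pH_N(G;R)$. We show that $pH_N(G;R)=0$.

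In case (i), some $g\in G$ acts on $R$ as $-1$. But a central element acts as the identity on group homology. Indeed, multiplication by it is a chain map of a free $\mathbb ZG$-resolution covering the identity of $\mathbb Z$, and so is homotopic to the identity. As $G$ is abelian, $-1=1$ on $H_N(G;R)$.

In case (ii), $R=\mathbb Z$ with trivial action. The positive-degree homology of $\mathbb Z_p$ is killed by $p$. By the split Künneth sequence, so is that of $(\mathbb Z_p)^k$. ∎

## 3. Proof of Theorem A

If $n=1$, then $M=S^1$ and $\mathrm{TC}_s(M)=s-1$ [2]. So let $n\ge2$. By Lemma 1(b) in case (TC), it suffices to show that $\mu\in H_{sn}(G;\mathbb Z)$ vanishes.

In case (1), $BG$ is a torus of dimension $(s-1)r<sn$, so $\mu=0$. Case (2) is case (3) with $r=0$.

In case (3), take $B\pi=T^r\times L_q^\infty$, and let $\gamma\colon M\to B\pi$ be a classifying map. Then $f\simeq B\chi\circ\gamma^s$. Since $r<n$, the Künneth formula shows that $H_n(B\pi;\mathbb Z)$ is generated by fundamental classes of $n$-dimensional submanifolds $T\times L_q^{2b+1}$, where $T$ is a coordinate subtorus. Expanding $\gamma_*[M]$ in these generators writes $\mu$ as an integer combination of classes
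$$(B\chi)_*[V],\qquad V=V_1\times\dots\times V_s,$$
with each $V_i$ such a submanifold.

The circle $S^1=U(1)/C_q$ acts freely on the lens space factor of each $V_i$, and hence diagonally on $V$. An orbit represents $(c,\dots,c)\in\pi^s$, where $c$ is the standard generator of $\mathbb Z_q$. Since $\chi$ kills this element, $\pi_1V\to G$ factors through $\pi_1(V/S^1)$. As $BG$ is aspherical, $B\chi|_V$ factors up to homotopy through $V/S^1$. This manifold has dimension $sn-1$, so $(B\chi)_*[V]=0$. ∎

## 4. Proofs of Theorems B and C

Let $z_1,\dots,z_s$ be commuting elements of an $\mathbb F_p$-algebra, with $z_i^{m+1}=0$. If $a_1+\dots+a_{s-1}=sm$, then
$$\prod_{i<s}(z_i-z_s)^{a_i}=(-1)^m\prod_{i<s}\binom{a_i}{m}\cdot(z_1\cdots z_s)^m. \tag{$*$}$$
Indeed, $(z_1\cdots z_s)^m$ is the only monomial of degree $sm$ that can be non-zero, and for $i<s$ the variable $z_i$ occurs only in the $i$-th factor. Setting $a_i=m+b_i$ shows that the coefficient in $(*)$ is non-zero for some choice of exponents exactly when $P_p(m,s)$ holds. Such products are familiar from the lower bounds in [3], [6], [9] and [5].

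Now let $\pi=\mathbb Z_p$. Let $x$ generate $H^1(M;\mathbb F_p)$, and let $y$ be its Bockstein, so that $y=x^2$ if $p=2$. Write $x_i,y_i$ for their pullbacks from the $i$-th factor of $M^s$. In case (TC), $f^*$ sends the $i$-th coordinate class in $H^1(G;\mathbb F_p)$ to $x_i-x_s$, and its Bockstein to $y_i-y_s$.

### Proof of Theorem C

Here $p=2$, and Lemma 2 applies whether or not $M$ is orientable. In case (cat), it says that $\operatorname{cat}M=n$ if and only if $x^n\ne0$.

In case (TC), the ring $H^*(G;\mathbb F_2)$ is generated by the coordinate classes. So Lemma 2 says that $\mathrm{TC}_s(M)=sn$ if and only if some product $\prod_{i<s}(x_i-x_s)^{a_i}$ of degree $sn$ is non-zero. By $(*)$ with $m=n$, this happens exactly when $x^n\ne0$ and $P_2(n,s)$ holds. This proves the criterion.

Let $n=2^r-2$, which is $1\cdots10$ in binary. By Lucas' theorem, $\binom{n+b}{n}$ is odd exactly when $n$ and $b$ have no binary digit $1$ in the same place. For $0\le b\le n$, this means $b\in\{0,1\}$. Hence $P_2(n,s)$ holds if and only if $s-1\ge n$.

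It remains to show that $\mathrm{TC}_n(M)\ge n^2-1$ when $x^n\ne0$. For $s=n$, the class $\prod_{i<s}(x_i-x_s)^{n+1}$ lies in the image of $f^*$ and has degree $n^2-1$. It is non-zero, because it contains $x_1^n\cdots x_{s-1}^nx_s^{n-1}$ with the odd coefficient $\pm(n+1)^{n-1}$. Now apply Lemma 1(a). ∎

### Proof of Theorem B

Theorem A gives $\mathrm{TC}_s(M)\le sn-1$. Since $\pi$ is finite, $n\ge3$. The image of $H^n(\mathbb Z_p;\mathbb F_p)$ in $H^n(M;\mathbb F_p)$ is spanned by $xy^m$, so Lemma 2 in case (cat) gives $xy^m\ne0$.

Choose $b_i$ as in $P_p(m,s)$. Since $y^{m+1}=0$, identity $(*)$ gives
$$\prod_{i<s}(x_i-x_s)(y_i-y_s)^{m+b_i}=\lambda\,(y_1\cdots y_s)^m\prod_{i<s}(x_i-x_s),\qquad\lambda\in\mathbb F_p^\times .$$
This class lies in the image of $f^*$ and has degree $sn-1$. Its Künneth component of multidegree $(n,\dots,n,n-1)$ is
$$\lambda\,(x_1y_1^m)\cdots(x_{s-1}y_{s-1}^m)\,y_s^m\ne0 .$$
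Lemma 1(a) gives $\mathrm{TC}_s(M)\ge sn-1$.

For (1), take $m$ of the $b_i$ equal to $1$ and the rest equal to $0$. For (2), take $b_1=m$ and the rest equal to $0$. ∎

## 5. Sharpness: proof of Proposition D

This section is not used in the proofs of Theorems A–C. For $s=2$, compare González [10].

Put $L=L_p^n$. It is the $n$-skeleton of $B\mathbb Z_p=L_p^\infty$, so $\operatorname{cat}L=n$ by Lemma 1(a). Let $Q=L^s/S^1$, for the diagonal circle action of Section 3. This is an orientable manifold of dimension $N=sn-1=2sm+s-1$.

We first show that
$$\mathrm{TC}_s(L)\le\operatorname{cat}Q,$$
an inequality due to Grant [12] and Daundkar [5]. If an open set $U$ is contractible in $Q$, contract it to the image of a diagonal point of $L^s$. Lifting this homotopy deforms the preimage of $U$ into the diagonal. Constant paths give a section of $e_s$ over the diagonal, so by homotopy lifting $e_s$ has a section over that preimage. This proves the inequality.

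Next write $Q=\Sigma/H$, where
$$\Sigma=(S^{2m+1})^s,\qquad H=\{t\in U(1)^s: t_1^p=\dots=t_s^p\}.$$
The characters $t\mapsto t_i/t_s$, for $i<s$, map $H$ onto $G=C_p^{s-1}$, with kernel the diagonal circle. Since $\Sigma$ is simply connected, $\pi_1Q=G$.

The $i$-th character defines a line bundle on $BG$; call its mod $p$ Chern class $v_i$. As a character of $U(1)^s$, it also defines a line bundle on $\Sigma/U(1)^s=(\mathbb CP^m)^s$. The latter has mod $p$ Chern class $z_i-z_s$, where $z_i$ generates $H^2$ of the $i$-th factor. Both bundles pull back to the same bundle $\Sigma\times_H\mathbb C$ on $Q$. Thus $v_i$ and $z_i-z_s$ have the same image in $H^2(Q;\mathbb F_p)$.

The group $H^N(G;\mathbb F_p)$ is spanned by monomials $\prod_{i<s}u_i^{\varepsilon_i}v_i^{a_i}$, where the $u_i$ are the degree-one coordinate classes and $\varepsilon_i\in\{0,1\}$. Since $N=2sm+s-1$, each such monomial has $\sum a_i\ge sm$.

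Suppose $P_p(m,s)$ fails. By $(*)$, the product $\prod_{i<s}(z_i-z_s)^{a_i}$ vanishes whenever $\sum a_i=sm$, and hence whenever $\sum a_i\ge sm$. So $H^N(G;\mathbb F_p)\to H^N(Q;\mathbb F_p)$ is zero. Lemma 2(ii), applied to $Q$ in case (cat), gives
$$\mathrm{TC}_s(L)\le\operatorname{cat}Q\le N-1=sn-2.$$

Finally, suppose $p\mid m+1$. If $\sum b_i=m$, then some $b=b_i$ is not divisible by $p$. The identity
$$b\binom{m+b}{m}=(m+1)\binom{m+b}{m+1}$$
shows that $p\mid\binom{m+b}{m}$. So $P_p(m,s)$ fails for every $s$. ∎
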